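\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\nR}{n_{\mathrm R}}
\newcommand{\nT}{n_{\mathrm T}}
\newcommand{\LR}{L_{\mathrm R}}
\newcommand{\LT}{L_{\mathrm T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pout}{P_{\mathrm{out}}}

\title{Diversity-Multiplexing Tradeoff of Geometric Scattering MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rayleigh product model gives each scatterer an arbitrary Gaussian signature, whereas a linear array sees a physical scatterer through a single angle. This paper studies the diversity-multiplexing tradeoff (DMT) of two standard physical models, in which uniform linear arrays are linked by finitely many scatterers with random directions and gains. For the double bounce model, the DMT is obtained exactly, for all numbers of antennas and scatterers. For the single bounce (multipath) model, the same curve is exact at high multiplexing gains and lies within $3$ of the DMT everywhere. It follows that an $n\times n$ link needs about $n^3$ scatterers, rather than $2n-1$, to reach the Rayleigh DMT, and that $L$ scatterers give a diversity of order at most $L^{2/3}$, however large the arrays. A closed-form DMT is also obtained for Kronecker channels whose correlation eigenvalues are arbitrary powers of the SNR.
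\end{abstract}

\section{Introduction and Problem Description}

The DMT of Zheng and Tse~\cite{ZT} assumes i.i.d.\ Rayleigh fading, which is usually justified by ``rich scattering''. Yang and Belfiore~\cite{YB} asked what remains of it when the scatterers are few. For the product of two Gaussian matrices proposed in~\cite{Gesbert}, they found the DMT in closed form. Their formula shows that $\nT+\nR-1$ scatterers restore the Rayleigh curve, and that fixed non-singular correlations have no effect.

In the product model, however, the signature of a scatterer on an $n$-element array has $n$ free complex parameters. Physically it is a steering vector with one real parameter. The models which respect this are the single bounce model~\cite{Sayeed}, standard in millimeter wave communication~\cite{Ayach}, and the double bounce model~\cite{Debbah}. The question is therefore: \emph{how much diversity and multiplexing does a given number of randomly located physical scatterers provide?}

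We answer it exactly for the double bounce model (Theorem~\ref{thm:double}). For the single bounce model we answer it exactly at high rates, and up to an absolute additive constant otherwise (Theorem~\ref{thm:single}). The answer is very different from that of the product model. With $\LR$ and $\LT$ scatterers at the two ends, the double bounce channel has the Rayleigh DMT if and only if
\begin{equation}\label{eq:threshold}
\LR\ge 1+\nR\nT(\nR-1)\quad\text{and}\quad \LT\ge 1+\nR\nT(\nT-1).
\end{equation}
An $8\times8$ link thus needs $449$ scatterers at each end, against $15$ in the product model. With large arrays and $L$ scatterers, the maximal diversity of both models is asymptotic to $\frac12(3L)^{2/3}$. The cause is a further outage mechanism: the directions can crowd together, which makes the correlation ill-conditioned. Theorem~\ref{thm:kron} measures this effect exactly.

Earlier work has extended~\cite{YB} to longer Gaussian products~\cite{YBmulti,Tian}, and~\cite{ZT} to more general fading laws~\cite{Zhao}. For multipath channels, the analysis in~\cite{Yue} lets the arrays grow first, so that the steering vectors become orthogonal, and finds a diversity linear in the number of paths. Clustered nodes also govern the convergence exponent in Tarry's problem~\cite{AKC,BGZZ} and the learning coefficient of one-input neural networks~\cite{AW}. Those questions correspond to zero multiplexing gain. We know of no earlier determination of the DMT for finite arrays with random directions. Three of our tools are borrowed: bands of central diagonals appear in Strassen's work on matrix multiplication~\cite{Strassen}, the Gaussian comparisons rest on a theorem of Berndtsson~\cite{Berndtsson}, and the passage to an invariant divisor follows an idea used in K-stability~\cite{Zhuang}.

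Vectors and matrices are written in boldface, and rows and columns are numbered from $0$. The SNR is $\rho$, and $(x)^+=\max(x,0)$. We write $p\doteq\rho^{-d}$ if $\log p/\log\rho\to-d$. The sign $\lesssim$ hides a factor which depends neither on $\rho$ nor on the realization of the channel. Throughout, $\theta$ is an arbitrary number in $(0,1)$.

Section~\ref{sec:model} gives the models and the preliminaries. Sections~\ref{sec:kron}, \ref{sec:double} and~\ref{sec:single} treat strongly correlated, double bounce and single bounce channels in turn. Section~\ref{sec:concl} concludes, and the auxiliary lemmas are proved in the Appendix.

\section{System Model and Preliminaries}\label{sec:model}

\subsection{Channel Model}

The channel is $\bm y=\sqrt\rho\,\bm H\bm x+\bm n$, with white Gaussian noise and $\bm H$ known at the receiver. A uniform linear array has steering vector $\bm v_n(z)=(1,z,\dots,z^{n-1})^{\mathsf T}$, where the \emph{direction} $z$ lies on the unit circle. Let
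\begin{equation}
\bm H=\bm A_{\mathrm R}\bm G\bm A_{\mathrm T}^{\mathsf T},\qquad
\bm A_{\mathrm R}=[\bm v_{\nR}(z_l)]_{l=1}^{\LR},\quad
\bm A_{\mathrm T}=[\bm v_{\nT}(w_l)]_{l=1}^{\LT}.
\end{equation}
The directions and $\bm G$ are all independent. At each end the directions have a common bounded density, which is otherwise arbitrary.
\begin{itemize}
\item In the \emph{double bounce} channel, $\bm G$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries.
\item In the \emph{single bounce} channel, $\LR=\LT=L$ and $\bm G$ is diagonal with i.i.d.\ $\mathcal{CN}(0,1)$ entries $g_l$. Thus $H_{ij}=\sum_l g_lz_l^iw_l^j$.
\end{itemize}

\subsection{Diversity-Multiplexing Tradeoff}

\begin{definition}
For $r>0$, the DMT $d(r)$ is defined by
\[
\Pout=\mathrm{Prob}\{\det(\bm I+\rho\bm H\bm H^\dagger)<\rho^r\}\doteq\rho^{-d(r)},
\]
where the probability is over both gains and directions. We put $d(0)=d(0^+)$.
\end{definition}

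This exponent is attained by approximately universal codes, whatever the fading law~\cite{TV}. Bounds on $d(r)$ are meant to hold for both the lower and the upper limit. All the curves below are continuous, so constant factors in the determinant can be ignored.

Put $n=\min(\nR,\LR)$ and $m=\min(\nT,\LT)$. Reducing $z^i$ modulo $\prod_l(z-z_l)$ writes each row of $\bm A_{\mathrm R}$ as a combination of the first $n$ rows, with bounded coefficients. The same holds for $\bm A_{\mathrm T}$. Hence we may, and do, replace $\bm H$ by its leading $n\times m$ block.

\subsection{Bands}

\begin{definition}
For an integer $s\ge0$, the \emph{band} $B_s$ is the set of cells $(i,j)$ of the $n\times m$ matrix such that
\[
i+j<s,\qquad\text{or}\qquad |i-j|<s\ \text{ and }\ i+j+s\ \text{ is odd}.
\]
For $\sigma=s+\epsilon$ with $0\le\epsilon<1$, let $\chi(\sigma)=(1-\epsilon)1_{B_s}+\epsilon1_{B_{s+1}}$. A pair $(c,\sigma)$ is \emph{admissible} if $0\le c_{ij}\le\chi_{ij}(\sigma)$ for all cells. Its \emph{mass} is $|c|=\sum c_{ij}$.
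\end{definition}

For example, $B_1$ is the main diagonal and $B_{n+m-1}$ is the whole matrix.

\begin{lemma}\label{lem:band}
After a permutation of the rows and of the columns, $B_s$ is a union of $s$ diagonals, some possibly empty. The leading $p\times q$ block of the unpermuted matrix contains exactly
\[
\sum_{0\le k<\min(p,q)}\min(s,\;p+q-1-2k)
\]
cells of $B_s$.
\end{lemma}
\begin{IEEEproof}
Sort the rows by $u_i=(-1)^i(i+\frac12)$ and the columns by $u'_j=(-1)^{j+s+1}(j+\frac12)$. The number $|u_i-u'_j|$ equals $|i-j|$ if $i+j+s$ is odd, and $i+j+1$ otherwise. It always has the parity of $s-1$. So $B_s$ is the union of the diagonals $u_i-u'_j=\delta$ for $\delta=1-s,3-s,\dots,s-1$.

The numbers $u_0,\dots,u_{p-1}$ fill a progression of step $2$ with midpoint $\pm\frac12$, and so do $u'_0,\dots,u'_{q-1}$. In the $p\times q$ block, the length of diagonal $\delta$ is therefore a non-increasing function of $|\delta-\delta_0|$, for some $|\delta_0|\le1$. Hence $B_s$ consists of $s$ longest diagonals of the block. Exactly $p+q-1-2k$ diagonals are longer than $k$, which gives the count.
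\end{IEEEproof}

\begin{lemma}\label{lem:cert}
For each admissible pair there is a function $\Pi(\bm H)$, a product of positive powers of moduli of minors, with the following properties.
\begin{enumerate}
\item[(i)] $\det(\bm I+\rho\bm H\bm H^\dagger)^\sigma\ge\rho^{|c|}\,\Pi(\bm H)^2$.
\item[(ii)] If the entries of $\bm H$ are independent $\mathcal{CN}(0,\kappa_{ij}^2)$, then $\EE\,\Pi^{-2\theta}\lesssim\prod\kappa_{ij}^{-2\theta c_{ij}}$, uniformly in the $\kappa_{ij}$.
\end{enumerate}
The minors use only rows and columns which meet the support of $c$. The powers are rational if the pair is.
\end{lemma}
\begin{IEEEproof}
Suppose first that $\sigma=s$ and $c=1_M$ with $M\subset B_s$. Sort the matrix as in Lemma~\ref{lem:band}. The part of $M$ on each of the $s$ diagonals is the main diagonal of a square submatrix. Let $\Pi_M$ be the modulus of the product of these $s$ minors, an empty minor being $1$.

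The determinant in (i) is the sum of $\rho^k|\text{minor}|^2$ over all minors of all sizes $k\ge0$, so (i) holds. Order the entries row by row. The lexicographic leading term of the product of minors is then $\pm\prod_MH_{ij}$, so (ii) follows from Lemma~\ref{lem:lex}.

In general, choose $B_s$ or $B_{s+1}$ with probabilities $1-\epsilon$ and $\epsilon$, and keep each of its cells independently with probability $c_{ij}/\chi_{ij}(\sigma)$. The resulting set $M$ contains $(i,j)$ with probability $c_{ij}$. Take $\Pi=\exp\EE_M\log\Pi_M$, and use H\"older's inequality for (ii).
\end{IEEEproof}

By (i) and Markov's inequality, for any law of $\bm H$,
\begin{equation}\label{eq:markov}
\Pout\le\rho^{-\theta(|c|-\sigma r)}\,\EE\,\Pi(\bm H)^{-2\theta}.
\end{equation}

\section{Diversity-Multiplexing Tradeoff of Strongly Correlated Rayleigh Channels}\label{sec:kron}

Given the directions, the double bounce channel is a Kronecker channel. We first study such channels when the correlation degenerates with the SNR.

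\begin{theorem}\label{thm:kron}
Let $\bm H=\bm\Phi_{\mathrm R}^{1/2}\bm G\bm\Phi_{\mathrm T}^{1/2}$, where $\bm G$ is $n\times m$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Let the eigenvalues of $\bm\Phi_{\mathrm R}$ and $\bm\Phi_{\mathrm T}$ be $\rho^{-\alpha_i}$ and $\rho^{-\beta_j}$, with $\alpha_i$ and $\beta_j$ non-decreasing. Then
\begin{equation}\label{eq:kron}
d(r)=\max_{s=0,\dots,n+m-1}\Bigl\{\sum_{(i,j)\in B_s}(1-\alpha_i-\beta_j)^+-sr\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
When all exponents vanish, Lemma~\ref{lem:band} turns \eqref{eq:kron} into the Rayleigh curve through the points $(k,(n-k)(m-k))$. The number $|B_s|$ is the diversity order found in~\cite{YB} for the product channel with $s$ scatterers.
\end{remark}

By unitary invariance, we may assume that $\bm X=\sqrt\rho\,\bm H$ has independent entries of variance $\rho^{1-\alpha_i-\beta_j}$. Write $\omega_{ij}=(1-\alpha_i-\beta_j)^+$, and let $D(r)$ be the right side of \eqref{eq:kron}.

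\subsection{The Lower Bound}

Let $\sigma=s$, and let $c$ be the indicator of the cells of $B_s$ with $\omega_{ij}>0$. Lemma~\ref{lem:cert}(ii) and \eqref{eq:markov}, with the best $s$, give
\begin{equation}\label{eq:uniform}
\Pout\lesssim\rho^{-\theta D(r)}.
\end{equation}
The constant does not depend on the exponents, and the bound remains true if the variances are increased. Letting $\theta\to1$ gives $d(r)\ge D(r)$.

\subsection{The Upper Bound}

The interval $J_{ij}=(\beta_j,1-\alpha_i)$ has length $\omega_{ij}$. For each real $u$, the cells with $u\in J_{ij}$ form a leading block, of size $p(u)\times q(u)$ say. Let $J$ be the disjoint union of the intervals $J_{kk}$, and define $f=p(u)+q(u)-1-2k$ on $J_{kk}$. This integer counts the cells with $\min(i,j)=k$ and $u\in J_{ij}$. Integrating the count of Lemma~\ref{lem:band} over $u$ gives
\begin{equation}\label{eq:layers}
\sum_{i,j}\chi_{ij}(\sigma)\,\omega_{ij}=\int_J\min(\sigma,f),\qquad\sigma\ge0.
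\end{equation}

Fix $0<r'<r$. Choose an integer $s$ and a set $I\subset J$ of measure $r'$ such that $\{f>s\}\subset I\subset\{f\ge s\}$. If $r'\ge|J|$, take $s=0$ and $I=J$ instead. Let $I_k$ be the part of $I$ in $J_{kk}$, and put
\[
\gamma_{ij}=|I_k\cap J_{ij}|,\qquad k=\min(i,j).
\]
Then $\sum\gamma_{kk}\le r'$ and, by \eqref{eq:layers},
\begin{equation}\label{eq:cost}
\sum(\omega_{ij}-\gamma_{ij})=\int_{J\setminus I}f=\int_J\min(s,f)-sr'\le D(r').
\end{equation}
For $i,j\ge k$ we have $J_{ik}\cap J_{kj}=J_{ij}$, and therefore
\begin{equation}\label{eq:hook}
\gamma_{ik}+\gamma_{kj}-\gamma_{kk}\le|I_k\cap J_{ij}|\le\min(\omega_{ij},\gamma_{kk}).
\end{equation}

Let $\mathcal R$ be the set of matrices with entries
\[
\tilde X_{ij}=\sum_{k\le\min(i,j)}\frac{Y_{ik}Y_{kj}}{Y_{kk}},\qquad\tfrac12\rho^{\gamma_{ij}}\le|Y_{ij}|^2\le\rho^{\gamma_{ij}}.
\]
The last term of the sum is $Y_{ij}$. So this change of variables is triangular with unit Jacobian, and $\mathcal R$ has volume $\gtrsim\rho^{\sum\gamma_{ij}}$. By \eqref{eq:hook}, $|\tilde X_{ij}|^2\lesssim\rho^{\omega_{ij}}$ on $\mathcal R$. Also by \eqref{eq:hook}, $\tilde{\bm X}$ is a sum of rank one matrices, the $k$th of squared norm $\lesssim\rho^{\gamma_{kk}}$. A minor is affine in the amplitude of each rank one term. Hence $\det(\bm I+\tilde{\bm X}\tilde{\bm X}^\dagger)\lesssim\rho^{r'}$ on $\mathcal R$.

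Now let $\tilde{\bm X}=\bm X+\bm Z$, where $\bm Z$ is an independent Gaussian matrix which raises every variance below $1$ to $1$. The entries of $\tilde{\bm X}$ are independent with variances $\rho^{\omega_{ij}}$. Its density on $\mathcal R$ is $\gtrsim\rho^{-\sum\omega_{ij}}$, so $\mathrm{Prob}\{\tilde{\bm X}\in\mathcal R\}\gtrsim\rho^{-D(r')}$ by \eqref{eq:cost}. Finally,
\[
\bm I+\bm X\bm X^\dagger\preceq2(1+\|\bm Z\|^2)(\bm I+\tilde{\bm X}\tilde{\bm X}^\dagger),
\]
and the probability that $\|\bm Z\|>\log\rho$ is smaller than any power of $\rho$. Thus $d(r)\le D(r')$. Letting $r'\to r$ proves Theorem~\ref{thm:kron}.

\section{Diversity-Multiplexing Tradeoff of Double Bounce Channels}\label{sec:double}

\begin{theorem}\label{thm:double}
For all $\nR,\nT,\LR,\LT$, the DMT of the double bounce channel is
\begin{equation}\label{eq:primal}
d^\star(r)=\min_{\alpha,\beta\ge0}\ \max_{s=0,\dots,n+m-1}\Bigl\{\frac{\LR-1}2\alpha+\frac{\LT-1}2\beta+\sum_{(i,j)\in B_s}(1-i\alpha-j\beta)^+-sr\Bigr\}.
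\end{equation}
Equivalently, $d^\star(r)$ is the maximum of $|c|-\sigma r$ over the admissible pairs such that
\begin{equation}\label{eq:budget}
2\sum i\,c_{ij}\le\LR-1,\qquad2\sum j\,c_{ij}\le\LT-1.
\end{equation}
\end{theorem}

We record some consequences before giving the proof.

\begin{remark}\label{rem:double}
\begin{enumerate}
\item For $\sigma$ between two consecutive integers, the feasible pairs form a rational polytope which does not depend on $r$. So $d^\star$ is convex and piecewise linear, and its slopes are the optimal values of $-\sigma$.
\item The curve is the $\nR\times\nT$ Rayleigh DMT if and only if \eqref{eq:threshold} holds. Indeed, \eqref{eq:threshold} says that $c\equiv1$ satisfies \eqref{eq:budget}. This makes the constraints void, and it is necessary for $d^\star(0)=\nR\nT$.
\item Let $\LR=\LT=L\ge2$ and $N=\min(n,m)$. Let $k_0$ be the least positive integer with $k_0(k_0-1)\ge L-1$. If $k_0\le N$, then on $[k_0/2,N]$ the curve connects the points
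\[
\Bigl(\frac k2,\ \frac{L-1}{2(k-1)}\Bigr),\quad k=k_0,\dots,N,\qquad\text{and}\qquad(N,0).
\]
On the segment starting at $r=k/2$, the lower bound comes from $c_{ii}=\sigma=\frac{L-1}{k(k-1)}$ for $i<k$. The upper bound comes from $\alpha=\frac{2(k-r)}{k(k-1)}$ and $\beta=0$, for which $|J|=r$ in \eqref{eq:layers}.
\end{enumerate}
\end{remark}

\subsection{The Lower Bound}

Lemma~\ref{lem:vand} gives random variables $\eta_{\mathrm R}$ and $\eta_{\mathrm T}$ such that the singular values of $\bm A_{\mathrm R}$ and $\bm A_{\mathrm T}$ are $\gtrsim\eta_{\mathrm R}^i$ and $\gtrsim\eta_{\mathrm T}^j$. Define $\alpha,\beta\ge0$ by $\eta_{\mathrm R}^2=\rho^{-\alpha}$ and $\eta_{\mathrm T}^2=\rho^{-\beta}$. Apply \eqref{eq:uniform} with $\alpha_i=i\alpha$ and $\beta_j=j\beta$. By \eqref{eq:primal}, the outage probability given the directions is
\[
\lesssim\rho^{-\theta d^\star(r)}\,\eta_{\mathrm R}^{-\theta(\LR-1)}\,\eta_{\mathrm T}^{-\theta(\LT-1)}.
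\]
The last two factors are independent and have finite means, by the same lemma. So $d(r)\ge d^\star(r)$.

\subsection{The Upper Bound}\label{sec:upper}

This argument applies to both models. Fix $\alpha,\beta\ge0$, and cut the circle into $O(\rho^{\alpha/2})$ arcs of length at most $\rho^{-\alpha/2}$. By Jensen's inequality, all the $z_l$ fall in the same arc with probability $\gtrsim\rho^{-(\LR-1)\alpha/2}$. In that event, expanding $z^i$ in powers of $z-z_1$ gives
\[
\bm A_{\mathrm R}=\bm C_{\mathrm R}\bm D_{\mathrm R}\tilde{\bm A}_{\mathrm R},\qquad\bm D_{\mathrm R}=\mathrm{diag}(\rho^{-i\alpha/2}),
\]
with $\bm C_{\mathrm R}$ and $\tilde{\bm A}_{\mathrm R}$ bounded. Do the same at the transmitter, with $\beta$.

Up to bounded factors on each side, $\bm H$ is then $\bm D_{\mathrm R}\tilde{\bm G}\bm D_{\mathrm T}$, where $\tilde{\bm G}$ is conditionally Gaussian with bounded covariance. Adding an independent Gaussian matrix turns $\tilde{\bm G}$ into a constant multiple of an i.i.d.\ matrix. By Lemma~\ref{lem:gauss}(a), this does not increase the outage probability. Theorem~\ref{thm:kron} now gives $d(r)\le d^\star(r)$.

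\subsection{The Second Form}

Let
\[
\Lambda(\sigma)=\min_{\alpha,\beta\ge0}\Bigl\{\frac{\LR-1}2\alpha+\frac{\LT-1}2\beta+\sum\chi_{ij}(\sigma)(1-i\alpha-j\beta)^+\Bigr\}.
\]
The expression in braces is convex in $(\alpha,\beta)$. By \eqref{eq:layers} it is concave in $\sigma$, linear between integers, and constant for $\sigma\ge n+m-1$. The minimax theorem gives $d^\star(r)=\max_\sigma\{\Lambda(\sigma)-\sigma r\}$. By linear programming duality, $\Lambda(\sigma)$ is the maximum of $|c|$ under $0\le c\le\chi(\sigma)$ and \eqref{eq:budget}. This completes the proof of Theorem~\ref{thm:double}.

For large arrays the optimization can be carried out explicitly.

\begin{corollary}\label{cor:large}
Let $\LR=\LT=L\ge2$ and $\nR,\nT\ge L$. Then $d^\star$ is the lower convex envelope of $(L,0)$ and of the points
\[
\Bigl(\frac{k(K+1-k)}K,\ \ \frac1K\Bigl[L-1+\binom{K-2k+2}3\Bigr]\Bigr),\qquad1\le K\le2L-2,\quad0\le2k\le K+1.
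\]
In particular, $d^\star(0)=\min_K\bigl\{\frac{L-1}K+\frac{(K+1)(K+2)}6\bigr\}\sim\frac12(3L)^{2/3}$.
\end{corollary}
\begin{IEEEproof}
Take $\alpha=\beta=1/K$. The first $k$ intervals of $J$ have total length $k(K+1-k)/K$. The integral of $f$ over the others is $\sum_{i,j\ge k}\omega_{ij}\le\binom{K-2k+2}3/K$, with equality if $K\le L$. So $\Lambda(\sigma)\le d+\sigma r$ for each listed point $(r,d)$. For $(L,0)$, take $\alpha=\beta=0$.

It remains to find a point with equality for each $\sigma$. By symmetry and convexity we may minimize over $\alpha=\beta$. For $\sigma\le1$ the function is $(L-1)\alpha+\sigma\sum_{i<L}(1-2i\alpha)^+$. It is minimal at $\alpha=0$ or at some $\alpha=1/(2k)$ with $k<L$, which gives the point $(L,0)$ or the point with $K=2k$.

For $\sigma\ge1$, note that every nonempty band has a cell with $i+j\in\{L-1,L\}$. The function is therefore non-increasing on $[0,1/L]$, and it is minimal at some $1/K$ with $K\le L$. There $f=K-2k$ on $J_{kk}$, and equality holds for the least $k\ge0$ with $K-2k\le\sigma$.
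\end{IEEEproof}

\section{Diversity-Multiplexing Tradeoff of Single Bounce Channels}\label{sec:single}

The single bounce channel has $L$ random gains in place of $L^2$. It nevertheless has almost the same DMT.

\begin{theorem}\label{thm:single}
Let $d^\star$ be given by \eqref{eq:primal} with $\LR=\LT=L$. For all $\nR,\nT,L$ and $r$, the DMT of the single bounce channel satisfies
\[
d^\star(r)-3\le d(r)\le d^\star(r).
\]
Moreover, $d(r)=d^\star(r)$ wherever the right derivative of $d^\star$ is at least $-1$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The curve in observation 3 of Remark~\ref{rem:double} is exact here too. For $\nR,\nT\ge L$ it covers all $r\ge\frac12\sqrt L+1$. It gives $d(L/2)=\frac12$, whereas fixed distinct directions give $L$ parallel channels and the value $L/2$.
\item Condition \eqref{eq:threshold} is necessary for the Rayleigh DMT. It is sufficient if $\nR\ne\nT$. If $\nR=\nT=n$, then $2n-2$ more paths suffice. In both cases $c\equiv1$, and hence every admissible $c$, satisfies \eqref{eq:C} below, with $n'$ the larger array size.
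\item Equality cannot hold in general. For $\nR=\nT=2$ and $L=3$ we have $d^\star(0)=3$. With probability $\gtrsim\rho^{-5/4}$, the three pairs $(\arg z_l,\arg w_l)$ lie in a rectangle, of some orientation, with sides $O(\rho^{-1/4})$ and $O(\rho^{-1/2})$. The covariance of $\bm H$ then has eigenvalues $O(1)$, $O(\rho^{-1/2})$, $O(\rho^{-1})$ and $0$. So $d(0)\le\frac54+\frac32=\frac{11}4$.
\end{enumerate}
\end{remark}

The upper bound was proved in Section~\ref{sec:upper}. For the lower bound, take an optimal pair $(c,\sigma)$ in Theorem~\ref{thm:double} with least $\sigma$ and, subject to this, least $\sum(i+j)c_{ij}$. It can be taken at a vertex of one of the polytopes, so it is rational. Moving mass to a cell with smaller indices preserves \eqref{eq:budget}. Therefore
\begin{equation}\label{eq:sat}
c_{i'j'}>0,\quad i\le i',\quad j\le j',\quad(i,j)\ne(i',j')\quad\Longrightarrow\quad c_{ij}=\chi_{ij}(\sigma).
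\end{equation}
The right derivative of $d^\star$ at $r$ is $-\sigma$. We distinguish two cases.

\subsection{The $\sigma\le1$ Case}

Here $c$ is diagonal, and $c_{ii}$ is non-increasing by \eqref{eq:sat}. For $1\le k\le\min(n,m)$, let $\pi_k=c_{k-1,k-1}-c_{kk}$, with $c=0$ outside the matrix. Let $h_k$ be the leading $k\times k$ minor of $\bm H$. Since $\sum\pi_k\le\sigma$ and $\sum k\pi_k=|c|$, the function $\Pi=\prod|h_k|^{\pi_k}$ satisfies Lemma~\ref{lem:cert}(i), and hence \eqref{eq:markov}.

By the Cauchy--Binet formula,
\[
h_k=\sum_{|S|=k}\Delta_S(z)\Delta_S(w)\prod_{l\in S}g_l,
\]
where $\Delta_S$ is the Vandermonde determinant of the nodes in $S$. Each of these terms is the leading one for some ordering of the $g_l$. We apply Lemma~\ref{lem:lex} to each $S$, take the geometric mean over $S$, and use Lemma~\ref{lem:vand}. This gives
\[
\EE_g|h_k|^{-2\theta}\lesssim(\eta_{\mathrm R}\eta_{\mathrm T})^{-\theta k(k-1)}.
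\]
Now $\sum\pi_k\le1$ and $\sum k(k-1)\pi_k=2\sum ic_{ii}\le L-1$. H\"older's inequality yields $\EE_g\Pi^{-2\theta}\lesssim(\eta_{\mathrm R}\eta_{\mathrm T})^{-\theta(L-1)}$, which has finite mean. By \eqref{eq:markov}, $d(r)\ge|c|-\sigma r=d^\star(r)$.

\subsection{The $\sigma>1$ Case}

The main step is the following.

\begin{proposition}\label{prop:main}
Let $(c,\sigma)$ be a rational admissible pair supported in the leading $n'\times m'$ block. Suppose that
\begin{equation}\label{eq:C}
\begin{gathered}
n'm'\le L,\qquad2\sum i\,c_{ij}\le L-1,\\
2\sum(j-b+1)^+c_{ij}\le L+1-(b+1)n',\qquad b=1,\dots,m'-1.
\end{gathered}
\end{equation}
Then the single bounce channel satisfies $d(r)\ge|c|-\sigma r$.
\end{proposition}

The proof uses some standard notions~\cite{KM}. A \emph{divisor over} $\CC^N$ is a prime divisor $E$ on a smooth variety $W$ with a birational morphism $W\to\CC^N$. Its valuation $\nu$ is the order of vanishing along $E$, and $A(E)$ is one plus the order of the Jacobian. Let $\Psi$ be a positive rational power of the modulus of a polynomial. The \emph{threshold} of $\Psi$ is the supremum of the $t$ for which $\Psi^{-2t}$ is locally integrable on $\CC^N$. It equals $\min_EA(E)/\nu(\Psi)$, and the minimum is attained on any log resolution. If the polynomial is real and $t$ is below the threshold, then $\Psi^{-t}$ is locally integrable on $\mathbb R^N$~\cite{Saito}.

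\begin{IEEEproof}
\emph{Real coordinates.} Cover the space of directions by finitely many sets on which, after a rotation at each end, all directions stay away from $-1$. On such a set write $z_l=(1+\mathrm ix_l)/(1-\mathrm ix_l)$, with $x_l$ real and bounded. Then $\bm v_n(z_l)=(1-\mathrm ix_l)^{1-n}\bm C\bm v_n(x_l)$ for a fixed invertible $\bm C$. Define $y_l$ from $w_l$ in the same way, and absorb the scalar factors into $g_l$. We may thus assume that
\[
H_{ij}=H_{ij}(x,y,g)=\sum_lg_lx_l^iy_l^j,
\]
where $(x,y)$ is bounded and the joint density is at most a constant times $e^{-\|g\|^2}$.

Take $\Pi$ from Lemma~\ref{lem:cert}, and consider on $\CC^{4L}$ the function
\[
\Psi(x,y,g,g')=\Pi(\bm H(x,y,g))\,\Pi(\bm H(x,y,g')).
\]
In the coordinates $g=\xi+\mathrm i\xi'$, $g'=\xi-\mathrm i\xi'$, it comes from a real polynomial, and it equals $\Pi(\bm H)^2$ at real points. It suffices to show that its threshold $\theta_0$ is at least $1$. Indeed, $\Pi(\bm H)^{-2\theta}$ is then locally integrable. Being homogeneous in $g$, it has finite mean, and \eqref{eq:markov} gives the result. Suppose, then, that $\theta_0<1$.

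\emph{Integrating the gains.} Number the monomials of the block as $\phi_e=x^iy^j$, with $e=jn'+i+1$. Put $P_l=(x_l,y_l)$ and
\[
\delta_e=\det[\phi_a(P_l)]_{a,l=1}^e,\qquad\delta_0=1.
\]
These polynomials are nonzero, since the monomials are linearly independent. Fix a generic complex $(x,y)$, and let $g$ and $g'$ be independent standard Gaussian vectors. The variance of entry $e$ of $\bm H$ given the earlier entries is $\kappa_e^2=\Gamma_e/\Gamma_{e-1}$. Here the Gram determinant $\Gamma_e$ is the sum of $|\delta_e|^2$ over all choices of $e$ of the $L$ points. Lemmas~\ref{lem:gauss}(b) and~\ref{lem:cert}(ii) give
\begin{equation}\label{eq:gains}
\EE_{g,g'}\Psi^{-2\theta_0}\lesssim\prod_e\kappa_e^{-4\theta_0c_e},
\end{equation}
where $c_e$ stands for $c_{ij}$.

\emph{Symmetrization.} The function $\Psi$ is homogeneous and invariant under permutations of the $L$ paths. By Lemma~\ref{lem:sym}, its threshold is attained by a divisor $E$ with a permutation invariant valuation. The measure $\Psi^{-2\theta_0}\,d\mathrm{vol}$ has infinite mass near every point of $E$.

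The restriction of this valuation to $\CC(x,y)$ is either trivial or a multiple of the valuation $\nu$ of a divisor $E'\subset W$ over $\CC^{2L}$ (apply \cite[Lemma 4.1]{BHJ} to one variable at a time). In the first case, the image of $E$ dominates the $(x,y)$-space. This is impossible, because \eqref{eq:gains} is bounded near a generic point.

In the second case, $\nu$ is permutation invariant, and the image of $E$ in $W\times\CC^{2L}$ dominates $E'$. So the measure has infinite mass over a bounded set of $(g,g')$ and any neighborhood of a generic point of $E'$. Let $t=0$ be a local equation of $E'$ at such a point. By invariance, $\Gamma_e$ is comparable to $|t|^{2\nu(\delta_e)}$ there. Put $\lambda_e=\nu(\delta_e)-\nu(\delta_{e-1})$. By \eqref{eq:gains}, the mass is at most a constant times the local integral of
\[
|t|^{\,2A(E')-2-4\theta_0\sum c_e\lambda_e}.
\]
Lemma~\ref{lem:val} gives $2\sum c_e\lambda_e\le A(E')$. Since $\theta_0<1$, the exponent exceeds $-2$ and the integral is finite. This contradiction proves the proposition.
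\end{IEEEproof}

We return to the optimal pair. If $|c|\le3$ there is nothing to prove. Otherwise we show that \eqref{eq:C} holds after removing a mass of at most $3$. Proposition~\ref{prop:main} then gives $d(r)\ge d^\star(r)-3$.

First, every column before the last nonzero one has mass at least $1$. To see this, let $s=\lfloor\sigma\rfloor\ge1$, $c_{i'j'}>0$ and $j<j'$. Then $i'\ge j'-s\ge j+1-s$. For $s'\in\{s,s+1\}$, the band $B_{s'}$ contains the cell $((j+1-s')^+,j)$, to which \eqref{eq:sat} applies. The same holds for rows.

Let $n'$ be the least integer such that the rows $i\ge n'$ or the columns $j\ge n'$ carry a total mass of at most $1$. Transposing $\bm H$ if necessary, we assume that the rows do. By minimality, the columns $j\ge n'-1$ carry more than $1$.

Remove two units of mass, starting from the last column. Let $m'-1$ be the last column in which some mass $\mu>0$ is left. The first unit comes from the columns $j\ge n'-1$ and the second from the columns $j\ge m'-1$. If $n'\ge2$, the columns $j\ge n'-2$ carried more than $2$. So $n'\le m'+1$ in all cases. Finally remove the rows $i\ge n'$, and call the result $c'$.

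We now check \eqref{eq:C} for $c'$. The condition on $\sum ic'_{ij}$ follows from \eqref{eq:budget}. If $m'=1$, only $n'\le L$ remains, and it holds because $n'\le n$. Let $m'\ge2$. The removal of the first unit gives
\[
2\sum jc'_{ij}\le L-1-2(n'-1),
\]
which is the condition for $b=1$. Counting the columns of $c$ gives
\[
L-1\ge2\sum jc_{ij}\ge(m'-1)(m'-2)+2(m'-1)(\mu+1)+2(n'-1).
\]
Since $n'\le m'+1$, it follows that
\[
L+1-n'm'\ge m'(m'-1)-n'(m'-2)+2\mu(m'-1)\ge2+2\mu.
\]
This yields both $n'm'\le L$ and the condition for $b=m'-1$. The other values of $b$ follow, because the left side of the condition is convex in $b$ and the right side is affine. Theorem~\ref{thm:single} is proved.

\section{Conclusion}\label{sec:concl}

We have determined the DMT of the double bounce channel between uniform linear arrays, and that of the single bounce channel up to an additive constant. When the directions are random, the number of scatterers needed for the Rayleigh DMT is cubic in the array size, and the diversity of large arrays grows only like $L^{2/3}$. Both effects come from the ill-conditioned correlation produced by nearby directions. The constant $3$ is not claimed to be sharp. The exact single bounce curve at low rates remains open, as does the case of planar arrays.

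\appendix

\begin{lemma}\label{lem:lex}
Let $X_1,\dots,X_N$ be independent, with $X_a\sim\mathcal{CN}(0,\kappa_a^2)$. If the lexicographic leading term of a polynomial $Q$ is $q\prod_{a\in S}X_a$, then
\[
\EE|Q|^{-2\theta}\le\Gamma(1-\theta)^{|S|}\Bigl|q\prod_{a\in S}\kappa_a\Bigr|^{-2\theta}.
\]
\end{lemma}
\begin{IEEEproof}
The degree of $Q$ in $X_1$ is $0$ or $1$. In the second case, $Q=Q_1X_1+Q_0$. A disc has the largest Gaussian measure when it is centered, so
\[
\EE_{X_1}|Q|^{-2\theta}\le\EE_{X_1}|Q_1X_1|^{-2\theta}=\Gamma(1-\theta)|\kappa_1Q_1|^{-2\theta}.
\]
Continue with $Q_1$ and the remaining variables.
\end{IEEEproof}

\begin{lemma}\label{lem:vand}
Let $z_1,\dots,z_L$ be independent with bounded densities on the unit circle, and let $n\le L$. There is a random variable $\eta\in(0,1]$ with $\EE\,\eta^{-\theta(L-1)}<\infty$ such that:
\begin{enumerate}
\item[(a)] the singular values of $[\bm v_n(z_l)]_{l=1}^L$, in decreasing order, are $\gtrsim\eta^i$ for $i=0,\dots,n-1$;
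\item[(b)] $\prod_{l<l'}|z_l-z_{l'}|\gtrsim\eta^{L(L-1)/2}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $L=1$ take $\eta=1$. Otherwise reorder the points so that each $z_{p+1}$ is a remaining point farthest from $\{z_1,\dots,z_p\}$, and let $2\epsilon_p$ be this distance. Then $1\ge\epsilon_1\ge\dots\ge\epsilon_{L-1}$. Define $\eta$ by $\eta^{L-1}=\prod\epsilon_p$. The moment is finite, as one sees by summing over the orderings and integrating $z_L,z_{L-1},\dots$ in turn.

The points $z_1,\dots,z_{p+1}$ are $2\epsilon_p$-separated. So at least $p$ of them are at distance $\ge\epsilon_p$ from any given point. It follows that, for $l\le i+1\le L$,
\[
\prod_{l'\le i+1,\ l'\ne l}|z_l-z_{l'}|\ge\epsilon_1\cdots\epsilon_i\ge\eta^i.
\]
The case $i=L-1$ gives (b). By Lagrange interpolation, the square Vandermonde matrix of $z_1,\dots,z_{i+1}$ has an inverse of norm $\lesssim\eta^{-i}$. For $i<n$ it is a submatrix of the matrix in (a), which proves (a).
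\end{IEEEproof}

\begin{lemma}\label{lem:gauss}
Let $\bm X$ and $\bm X'$ be independent, centered, circularly symmetric Gaussian matrices.
\begin{enumerate}
\item[(a)] If $\mathcal O=\{\bm Y:\det(\bm I+\bm Y\bm Y^\dagger)<R\}$ with $R>1$, then $\mathrm{Prob}\{\bm X+\bm X'\in\mathcal O\}\le\mathrm{Prob}\{\bm X\in\mathcal O\}$.
\item[(b)] Let $\bm X$ have $n'$ rows and a non-singular covariance, and number its entries by $e=jn'+i+1$. Let $\kappa_e^2$ be the variance of entry $e$ given the earlier ones, and let $\bm X^0$ have independent $\mathcal{CN}(0,\kappa_e^2)$ entries. If $\Pi$ is a product of positive powers of moduli of minors, then $\EE\,\Pi(\bm X)^{-2\theta}\le\EE\,\Pi(\bm X^0)^{-2\theta}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We use the following theorem~\cite{Berndtsson}. Let $\varphi(\tau,\bm g)$ be plurisubharmonic on a pseudoconvex domain $U\subset\CC\times\CC^N$. Assume that $U$ and $\varphi$ are invariant under $\bm g\mapsto e^{\mathrm it}\bm g$, and that the slices $U_\tau$ are connected and contain $0$. Then $u(\tau)=-\log\int_{U_\tau}e^{-\varphi}$ is subharmonic or identically $-\infty$. In both applications below, $u$ is constant on the unit circle, so $u(0)\le u(1)$.

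(a) Write $\bm X$ and $\bm X'$ as linear functions of two disjoint parts of a standard Gaussian vector $\bm g$. Take $U=\{\bm X+\tau\bm X'\in\mathcal O\}$ and $\varphi=\|\bm g\|^2$. The domain is pseudoconvex because the determinant is a sum of squared moduli of polynomials. Its slices are star-shaped.

(b) Write the vector of entries as $\bm T\bm g$, with $\bm T$ lower triangular and $T_{ee}=\kappa_e$. Let $\bm T_\tau$ have entries $\tau^{e-e'}T_{ee'}$ for $e\ge e'$, so that $\bm T_0\bm g$ has the law of $\bm X^0$. Take $\varphi=\|\bm g\|^2+2\theta\log\Pi(\bm T_\tau\bm g)$ on the whole space. For $|\tau|=1$, $\bm T_\tau\bm g$ has the law of the matrix $(\tau^{i+1}\tau^{jn'}X_{ij})$. Phases on rows and columns do not change $\Pi$.
\end{IEEEproof}

\begin{lemma}\label{lem:sym}
Let $\Psi$ be a positive rational power of the modulus of a non-constant homogeneous polynomial on $\CC^N$. If $\Psi$ is invariant under a finite linear group, then its threshold $\theta_0$ is attained by a divisor whose valuation is invariant.
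\end{lemma}
\begin{IEEEproof}
By homogeneity, $\theta_0$ is the threshold at the origin. Take an equivariant log resolution $\pi:W\to\CC^N$ obtained by blow-ups. Let $E_a$ be the exceptional divisors together with the components of the strict transform of $\{\Psi=0\}$. After blowing up all their intersections in order of increasing dimension, distinct divisors in one orbit are disjoint. Restrict to an invariant Zariski neighborhood of $0$ over which every $E_a$ meets $\pi^{-1}(0)$.

Let $m_a$ be the order of $\Psi$ along $E_a$, and put $b_a=1-A(E_a)+\theta_0m_a$. Then $b_a\le1$, with equality for some $a$. Both $K_W+\sum b_aE_a$ and $\sum m_aE_a$ are $\pi$-trivial.

Choose rational numbers $f_a$, constant on orbits, such that $-\sum f_aE_a$ is $\pi$-ample. Ampleness is an open condition. So we may assume that the ratios $f_a/m_a$ are distinct on distinct orbits with $b_a=1$. Let $t$ be the largest of these ratios. For a small rational $\epsilon>0$, put
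\[
B=\sum_a\bigl(b_a+\epsilon(f_a-tm_a)\bigr)E_a.
\]
The coefficients of $B$ equal $1$ on exactly one orbit and are smaller elsewhere. The divisor $\pi_*B$ is effective, and $-(K_W+B)$ is $\pi$-ample.

Under these conditions, the connectedness theorem of Koll\'ar and Shokurov~\cite[Theorem 5.48]{KM} says that the union of the components with coefficient $\ge1$ is connected near each fiber of $\pi$. The members of our orbit are disjoint and all meet $\pi^{-1}(0)$. Hence the orbit is a single divisor, and it has $b_a=1$.
\end{IEEEproof}

\begin{lemma}\label{lem:val}
Let $E$ be a divisor over $\CC^{2L}$ whose valuation $\nu$ is invariant under permutations of $P_1,\dots,P_L$. Define $\phi_e$, $\delta_e$ and $\lambda_e$ as in the proof of Proposition~\ref{prop:main}. If $c\ge0$ satisfies \eqref{eq:C}, then $2\sum c_e\lambda_e\le A(E)$.
\end{lemma}
\begin{IEEEproof}
Since $\lambda_1=0$, we may assume $L\ge2$. Let $\alpha=\nu(x_2-x_1)\ge0$. By invariance and the Vandermonde formula, $\lambda_{i+1}=i\alpha$ for $i<n'$.

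\emph{A bound on $A(E)$.} For each $l$, let $F_l$ be a rational function of $P_1,\dots,P_l$ with $\partial F_l/\partial y_l\ne0$. The $2L$ functions
\[
x_1,\ x_2-x_1,\ \dots,\ x_L-x_1,\ F_1,\ \dots,\ F_L
\]
have Jacobian $\prod_l\partial F_l/\partial y_l$. The wedge product of their logarithmic differentials has at most a simple pole along $E$. As $\nu(x_1)\ge0$, this gives
\begin{equation}\label{eq:jac}
A(E)\ge(L-1)\alpha+\sum_{l=1}^L\bigl[\nu(F_l)-\nu(\partial F_l/\partial y_l)\bigr].
\end{equation}
The choice $F_l=y_l$ makes the bracket non-negative.

\emph{Better choices of $F_l$.} Let $n'<e\le n'm'$, with $\phi_e=x^iy^j$. Let $Q$ be the polynomial, with coefficients in the function field, which equals $\phi_e$ plus a combination of earlier monomials and vanishes at $P_1,\dots,P_{e-1}$. Then $F=Q(P_e)=\delta_e/\delta_{e-1}$ has valuation $\lambda_e$.

The polynomial $Q_y/j$, where $Q_y=\partial Q/\partial y$, equals $\phi_{e-n'}$ plus earlier monomials. It can therefore replace $\phi_{e-n'}$ in the last row of $\delta_{e-n'}$. By invariance, all cofactors of that row have valuation $\nu(\delta_{e-n'-1})$. Hence
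\[
\nu(Q_y(P_k))\le\lambda_{e-n'}\quad\text{for some }k\le e-n'.
\]
Differentiating the equations $Q(P_1)=\dots=Q(P_{e-1})=0$ with respect to $y_k$ gives
\[
\partial F/\partial y_k=-Q_y(P_k)\,\ell_k(P_e).
\]
Here $\ell_k$ is the combination of $\phi_1,\dots,\phi_{e-1}$ which equals $1$ at $P_k$ and $0$ at the other points among $P_1,\dots,P_{e-1}$. By Cramer's rule, $\ell_k(P_e)$ is a ratio of two permuted copies of $\delta_{e-1}$, so its valuation is $0$. Thus
\[
\nu(F)-\nu(\partial F/\partial y_k)\ge\lambda_e-\lambda_{e-n'}.
\]
The function $F$ involves only $e$ points. After relabeling them, it can serve as $F_l$ for any $l\ge e$, with $P_k$ in the role of $P_l$.

\emph{Summation.} For $0\le b<m'$, let $N_b$ be the largest of $0$ and the numbers $\lambda_e-\lambda_{e-n'}$ with $n'<e\le(b+1)n'$. Then $0=N_0\le N_1\le\cdots$. The bracket in \eqref{eq:jac} can be made at least $N_b$ whenever $l\ge(b+1)n'$. Therefore
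\[
A(E)\ge(L-1)\alpha+\sum_{b=1}^{m'-1}(N_b-N_{b-1})\bigl(L+1-(b+1)n'\bigr).
\]
On the other hand, telescoping along row $i$ gives
\[
\lambda_{jn'+i+1}\le i\alpha+\sum_{b=1}^jN_b=i\alpha+\sum_{b=1}^{m'-1}(N_b-N_{b-1})(j-b+1)^+.
\]
Multiply by $2c_{ij}$, sum over the cells, and apply \eqref{eq:C}.
\end{IEEEproof}

\end{document}
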